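\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\exc}{Exc}

\title[Flips via the logarithmic normal bundle]{Flips for co-rank one foliations
on threefolds via the logarithmic normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascini and Spicer that flips exist for
F-dlt foliated pairs of co-rank one on $\bb Q$-factorial projective threefolds.
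Separatrices are neither extended nor approximated. Instead, we show that the
logarithmic normal bundle of the foliation is relatively nef on a suitable
resolution, so that a foliated flipping contraction is a klt flipping contraction.

The same argument shows that the foliation is non-dicritical and that the
threefold is klt.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Mori's program a minimal model is reached through divisorial contractions and
flips, and for klt pairs the flips are supplied by \cite{BCHM}. McQuillan's work
on surfaces \cite{McQ} suggests a parallel program for the canonical divisor of a
foliation. For foliations of co-rank one on threefolds, Spicer \cite{Spi} proved a
cone theorem and constructed flips in the terminal case. Cascini and Spicer
\cite{CS} then constructed flips for all F-dlt pairs. Their program has since been
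extended to log canonical pairs \cite{CM} and to adjoint foliated structures
\cite{MV}.

The proof in \cite{CS} has two parts. The first assumes that the foliation is
non-dicritical. The separatrices meeting the flipping curves are extended to formal
divisors, approximated \'etale locally by Elkik's theorem, and made $\bb Q$-Cartier
by a small modification. They then serve as the boundary of a log flip
\cite[\S\S 3--6]{CS}. The recent survey \cite{CSsurvey} describes the same
construction, and notes that approximation can be traded for the Minimal Model
Program (MMP) on formal schemes \cite{LM}. The second part proves
non-dicriticality. It comes after the foliated versions of subadjunction, the cone
theorem, special termination, the base point free theorem and the existence of
minimal models; see \cite{Spi} and \cite[\S\S 7--11]{CS}.

\medskip

Here we replace both parts by a direct argument with divisors on projective
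varieties. Formal power series enter only through the normal form of a simple
singularity at a closed point.

\subsection{Statement of main results}

We prove \cite[Theorem 1.1]{CS} under its original hypotheses. In particular, $X$ is
not assumed to be klt, and $\cF$ is not assumed to be non-dicritical.

\begin{theorem}[= Theorem \ref{t_flip}]\label{T_flip}
Let $X$ be a $\bb Q$-factorial projective threefold and let $(\cF,\Delta)$ be an
F-dlt pair of co-rank one on $X$, with $\Delta\ge 0$.

Then every $(K_\cF+\Delta)$-flipping contraction $\phi\colon X\to Y$ has a flip.
\end{theorem}

This follows at once from the next statement and the existence of klt flips.

\begin{theorem}[= Theorem \ref{t_fano}]\label{T_fano}
Let $X$ and $(\cF,\Delta)$ be as above. Let $\phi\colon X\to Y$ be a birational
morphism to a normal projective variety which contracts no divisor, and assume that
$-(K_\cF+\Delta)$ is $\phi$-ample.

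Then the foliation induced on $Y$ is non-dicritical, and there is a klt pair
$(X,\Theta)$ such that $-(K_X+\Theta)$ is $\phi$-ample.
\end{theorem}

When $\phi$ is the identity, this says that $\cF$ is non-dicritical and $X$ is klt
(cf.\ \cite[Theorem 11.3]{CS}).

No result of \cite{CS} is used. From the theory of foliations we quote Cano's
resolution theorem with the basic properties of simple singularities, adjunction to
a non-invariant divisor, and bend and break on a surface. The other inputs belong to
the classical MMP. They are listed in Section \ref{s_prelim}.

\subsection{Sketch of the Proof}

Take a resolution $W\to Y$ on which the foliation $\cG$ has simple singularities,
and let $T$ be the sum of the invariant exceptional divisors. Then
\[
K_\cG=K_W+T+M,
\]
where $M$ is the class of the normal bundle of $\cG$, logarithmic along $T$. If $M$
is nef over $Y$, then a small perturbation of it is equivalent to a general
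boundary, and this gives the pair $(X,\Theta)$.

Residues show that $M$ is negative on only finitely many contracted tangent curves.
Each of them is cut out on the exceptional divisor by a non-exceptional separatrix.
We blow up such curves repeatedly, the number of times being proportional to the
coefficients of an anti-ample exceptional divisor. If all contracted curves are
tangent, this makes $M$ nef (Corollary \ref{c_nef}). This computation takes the
place of the first part of the proof in \cite{CS}.

Without that assumption, the same computation makes $M$ nef on tangent curves up to
an arbitrarily small error. In Section \ref{s_tangent} we show that this is enough
to contract all the non-invariant exceptional divisors by finitely many steps of the
classical MMP, none of which contracts a transverse curve. It follows that the
fibres contained no transverse curves to begin with.

Several ideas are borrowed. Realising the foliated flip as a log flip, and proving
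non-dicriticality by contracting the non-invariant divisors of a resolution, both
come from \cite{Spi,CS}. The singular curves that we blow up are the trace curves of
Cano and Cerveau \cite{CC}. Our residue computation is of a classical kind. Close to
it are the observation of Mascharak and Vassiliadis \cite[Claim 7.5]{MV} that, on an
invariant divisor, the foliated different minus the different of the separatrices is
nef, and the use of Bott's connection in \cite{CSsmooth}. Nef divisors are treated
as boundaries, and enlarged by multiples of other nef divisors, as in
\cite{BZ,CHL}. Scaling by an exceptional divisor on models which need not be
$\bb Q$-factorial follows Koll\'ar \cite{Kol}. Lemma \ref{l_surface} adapts the
arguments behind the cone theorem for foliated surfaces \cite{BM,McQ}, and Lemma
\ref{l_term} is a simple case of Shokurov's method of special termination
\cite{Sho}. What is new, as far as we know, is the construction in Section
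\ref{s_normal} and its use in both parts of the proof.

\section{Preliminary results}\label{s_prelim}

All varieties are defined over $\bb C$. Our terminology for pairs is that of
\cite{KM}. Canonical divisors on birational models are chosen compatibly.

\subsection{Basic definitions}

A {\bf co-rank one foliation} on a normal variety $X$ is a saturated subsheaf
$\cF\subset T_X$ of co-rank one which is closed under the Lie bracket. Its canonical
divisor is given by $\cO_X(-K_\cF)=\det\cF$. On the smooth locus, $\cF$ is locally
the kernel of a $1$-form $\omega$ which generates the conormal bundle
$\cO_X(K_X-K_\cF)$. A prime divisor $E$ is {\bf invariant} if $\omega$ restricts to
zero on it. We put $\epsilon(E)=0$ in this case and $\epsilon(E)=1$ otherwise. The
foliation is {\bf non-dicritical} if every prime divisor over $X$ whose centre is a
closed point is invariant. If $X$ is smooth, a curve is {\bf tangent} to $\cF$ if
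$\omega$ pulls back to zero on its normalisation. This includes all curves contained
in $\sing\cF$ or in an invariant divisor.

If $K_\cF+\Delta$ is $\bb Q$-Cartier and $\pi\colon\overline X\to X$ is birational,
the {\bf discrepancies} are defined by
\[
K_{\overline\cF}+\pi_*^{-1}\Delta=\pi^*(K_\cF+\Delta)+\sum a(E,\cF,\Delta)E,
\]
where $\overline\cF$ is the induced foliation and $E$ runs over the exceptional
divisors.

As in \cite[\S 2.6]{CS}, a {\bf $D$-flipping contraction} is a small birational
morphism $\phi\colon X\to Y$ of normal projective varieties such that
$\rho(X/Y)=1$ and $-D$ is $\phi$-ample. Its {\bf flip} is a small projective
birational morphism $X^+\to Y$, with $X^+$ normal and $\rho(X^+/Y)=1$, for which the
transform of $D$ is relatively ample.

\subsection{Simple singularities}

Let $\cG$ be a co-rank one foliation with simple singularities on a smooth threefold
$W$. Of the normal forms in \cite{CC,Can} we need only the following. At each point
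$x$ there are formal coordinates $x_1,x_2,x_3$ and an integer $1\le r\le 3$ such
that the conormal bundle is generated by
\begin{equation}\label{e_form}
\omega=x_1\cdots x_r\,\eta,\qquad \eta=\sum_{i=1}^r a_i\frac{dx_i}{x_i},\qquad
a_i\in\bb C[[x_1,\dots,x_r]],
\end{equation}
where
\begin{equation}\label{e_nonres}
\sum_{i=1}^r m_ia_i(0)\ne 0\quad\text{for all positive integers }m_1,\dots,m_r.
\end{equation}
Moreover, $\sing\cG$ coincides at $x$ with the singular locus of
$\Sigma_x\coloneqq\{x_1\cdots x_r=0\}$. Thus the regular points are those with
$r=1$.

By \eqref{e_nonres}, some $a_i$ is a unit, and $\eta$ has non-zero residue on every
formal curve through $x$ which is not contained in $\Sigma_x$. Hence $\Sigma_x$
contains all tangent curves and all invariant surfaces through $x$.

Given a divisor $D$, we call $(\cG,D)$ {\bf foliated log smooth} if, in addition,
$D$ has simple normal crossing support and the coordinates can be chosen so that
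each non-invariant component of $D$ through $x$ is $\{x_j=0\}$ for some $j>r$. Such
a component meets $\sing\cG$ in a finite set, and the restriction of $\omega$ to it
has isolated zeros. We use two facts from \cite{Can}.
\begin{enumerate}
\item[(S1)] A co-rank one foliation and a divisor on a smooth projective threefold
become foliated log smooth after finitely many blow ups of points and smooth curves,
the exceptional divisors being added to the divisor.
\item[(S2)] Being foliated log smooth is preserved, in the same sense, by blowing up
a point or a smooth curve which, at each of its points $x$, is an intersection of
coordinate planes, at least one of them in $\Sigma_x$. The exceptional divisor is
invariant, and the new divisors $\Sigma$ are the reduced inverse images of the old
ones.
\end{enumerate}

\subsection{F-dlt pairs}

\begin{defn}[{\cite[Definition 3.6]{CS}}]\label{d_fdlt}
A pair $(\cF,\Delta)$, with $K_\cF+\Delta$ a $\bb Q$-Cartier divisor, is {\bf F-dlt}
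if the components of $\Delta$ are non-invariant with coefficients at most one, and
there is a proper birational morphism $\pi\colon\overline X\to X$ such that
$\exc\pi$ is a divisor, $(\overline\cF,\pi_*^{-1}\Delta+\exc\pi)$ is foliated log
smooth, and $a(E,\cF,\Delta)>-\epsilon(E)$ for every component $E$ of $\exc\pi$.
\end{defn}

\begin{lemma}\label{l_discrep}
Let $(\cF,\Delta)$ be an F-dlt pair on a threefold $X$ with
$\lfloor\Delta\rfloor=0$, and let $E$ be an exceptional divisor over $X$.

Then $a(E,\cF,\Delta)+\epsilon(E)\ge 0$, with strict inequality if $E$ is not
invariant.
\end{lemma}

\begin{proof}
We may assume that $E$ is exceptional over $\overline X$. Let $D$ be the reduced sum
of the non-invariant components of $\pi_*^{-1}\Delta+\exc\pi$. Then
$\pi^*(K_\cF+\Delta)\le K_{\overline\cF}+cD$ for some rational $0<c<1$. So it is
enough to prove that
\[
a(E,\overline\cF,D)\ge-\epsilon(E)\qquad\text{and}\qquad a(E,\overline\cF,0)\ge 0.
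\]
Take coordinates \eqref{e_form} at a general point $x$ of the centre of $E$, with
$a_1$ a unit and $D=\{x_{r+1}\cdots x_s=0\}$. The foliation is freely generated by
the fields $x_i\partial_i-(a_i/a_1)x_1\partial_1$ for $2\le i\le r$ and $\partial_j$
for $j>r$. Hence $\alpha=dx_2\wedge dx_3/(x_2\cdots x_s)$ restricts to a generator
of $\cO(K_{\overline\cF}+D)$. The pull-back of $\alpha$ has at worst a logarithmic
pole along $E$, so its restriction to the foliation has a pole of order at most
$\epsilon(E)$. This proves the first inequality, and also the second if $E$ is
invariant.

If $r\ge2$, then $x_1,\dots,x_r$ vanish along $E$. By \eqref{e_nonres}, $\eta$ has
non-zero residue along $E$, so $E$ is invariant. If $r=1$, then the regular form
$dx_2\wedge dx_3$ generates $\cO(K_{\overline\cF})$, which gives the second
inequality.
\end{proof}

\subsection{Adjunction and bend and break}

The following are \cite[Proposition 3.4]{Spi} and the surface case of
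\cite[Corollary 2.28]{Spi}. The second is a form of Miyaoka's theorem \cite{Miy}.
\begin{enumerate}
\item[(F1)] Let $\cF$ be a co-rank one foliation on a normal projective variety, let
$E$ be a non-invariant prime divisor and let $\cH$ be the foliation induced on its
normalisation $E^\nu$. If $B\ge0$ does not contain $E$ and $K_\cF+E+B$ is
$\bb R$-Cartier, then $(K_\cF+E+B)|_{E^\nu}=K_\cH+\Theta$ with $\Theta\ge0$. The
different $\Theta$ is computed by restricting on a resolution and pushing forward.
In particular, $(K_\cF+C)\cdot C\ge0$ for a non-invariant curve $C$ on a
$\bb Q$-factorial surface.
\item[(F2)] Let $\cH$ be a rank one foliation on a smooth projective surface, and
let $N_1,N_2$ be nef $\bb R$-divisors with $N_1\cdot N_2=0$ and $K_\cH\cdot N_2<0$.
Then a general point lies on a tangent rational curve $\xi$ with $N_1\cdot\xi=0$.
\end{enumerate}

\subsection{Results from the classical MMP}

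\begin{enumerate}
\item[(C1)] (Negativity, \cite[Lemma 3.39]{KM}.) Let $q\colon V\to Z$ be a
projective birational morphism of normal varieties. If $-G$ is $q$-nef and
$q_*G\ge0$, then $G\ge0$, and the support of $G$ is a union of fibres of $q$.
\item[(C2)] (\cite[Theorem 1.2]{BCHM}.) A klt pair $(X,\Theta)$ which is projective
and birational over a quasi-projective variety $Z$ has a log canonical model over
$Z$. If $K_X+\Theta$ is nef over $Z$, then the map to this model is a morphism, and
$K_X+\Theta$ is pulled back from it.
\item[(C3)] (\cite[Theorem 5.50, Proposition 5.51]{KM},
\cite[Proposition 16.6]{FA}.) Let $(X,E+\Theta)$ be a plt threefold, with $E$ prime.
Then $E$ is normal and klt, hence $\bb Q$-factorial. For each prime divisor $v$ on
$E$ there is an integer $m\ge1$ such that $m$ times any Weil divisor on $X$ is
Cartier at the generic point of $v$, and $v$ has coefficient $1-1/m$ in the
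different of $(X,E)$.
\end{enumerate}

\begin{lemma}\label{l_descent}
Let $V\xrightarrow{q}X\to Z$ be birational morphisms of normal projective varieties,
with $V$ smooth. Let $D$ be an $\bb R$-Cartier divisor on $X$ with
\[
q^*D=K_V+E+B-R+Q.
\]
Assume that $E$ is zero or a prime divisor not contracted by $q$, that $E+B$ has
simple normal crossing support, and that $B$ does not contain $E$ and has
coefficients less than one. Assume also that $q_*B\ge0$, that $R\ge0$ is
$q$-exceptional and that $Q$ is ample over $Z$.

Then $D\sim_{\bb R,Z}K_X+q_*E+\Theta$ for a plt pair $(X,q_*E+\Theta)$, which is klt
if $E=0$.
\end{lemma}

\begin{proof}
Choose a general $0\le Q'\sim_{\bb R,Z}Q$ with small coefficients and put
$\Theta=q_*(B+Q')$. Then $K_X+q_*E+\Theta\sim_{\bb R,Z}D$, and its pull-back is
$K_V+E+B+Q'-R$. We conclude by Bertini's theorem.
\end{proof}

\section{The logarithmic normal bundle}\label{s_normal}

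In this section we make the logarithmic normal bundle nef, or almost nef, on
contracted tangent curves.

\subsection{Set up}

Let $Y$ be a normal projective threefold with a co-rank one foliation. Let
$\Delta_Y$ be a $\bb Q$-divisor with coefficients in $(0,1]$ and without invariant
components. For a projective resolution $h\colon W\to Y$, we denote by $\cG$ the
foliation on $W$ and by $\Delta_W$ the strict transform of $\Delta_Y$. We write $S$
for the sum of the exceptional divisors and $T$ for the sum of the invariant ones.
We call $h$ {\bf prepared} if
\begin{enumerate}
\item there is an $h$-ample divisor $A=-\sum_{E\subset S}\mu_EE$, where the $\mu_E$
are positive integers, so that $S$ is the whole exceptional locus;
\item $(\cG,S+\Delta_W)$ is foliated log smooth; and
\item $\sing\cG\subset T$.
\end{enumerate}

There is a prepared resolution dominating any given proper birational model of $Y$.
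Indeed, (1) holds for any resolution composed of blow ups whose centres lie over a
subset of codimension at least two in $Y$. By Hironaka's theorem and (S1), such blow
ups achieve domination and (2). To obtain (3), blow up the finitely many points with
$r=3$, and then the strict transforms of the curves in $\sing\cG$, which are now
smooth and disjoint. By (S2), this preserves (2) and creates only invariant
divisors.

Fix a prepared resolution and put
\[
M\coloneqq K_\cG-K_W-T,\qquad \Gamma\coloneqq\Delta_W+S-T,
\]
so that
\begin{equation}\label{e_basic}
K_\cG+\Gamma=K_W+S+\Delta_W+M.
\end{equation}

From now on, a {\bf curve} is an irreducible projective curve \emph{mapped to a
point of $Y$}. Unless stated otherwise, ``nef'' and ``ample'' are meant \emph{over
$Y$}. If $p\colon V\to W$ is birational, a curve $C\subset V$ is {\bf transverse} if
$p(C)$ is a curve which is not tangent to $\cG$.

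\subsection{Free curves}

By (3), at most one branch of $\Sigma_x$ is not a branch of $T$. We call it the
{\bf free branch} at $x$. Let $u$ be its equation, with $u=1$ if there is none. Then
$u\eta$ generates $\cO_W(-M)$ at $x$. In particular,
$\cO_W(-M)\subset\Omega^1_W(\log T)$.

A tangent curve $C\subset W$ is {\bf free} if either $C\not\subset T$, or
$C\subset\sing\cG$ and $C$ lies in only one component of $T$. In both cases, every
formal branch of $C$ lies in the free branch. Also $C\subset S$, and
$\Sigma_x\cup S\cup\Delta_W$ has normal crossings. Therefore $C$ lies in exactly one
component $E_C$ of $S$ and in no component of $\Delta_W$, and at each of its points
\begin{equation}\label{e_free}
C=E_C\cap\{u=0\}.
\end{equation}
So free curves are smooth, those in the same component of $S$ are pairwise disjoint,
and at most two pass through any point.

\begin{lemma}\label{l_free}
Set up as above.

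Then the following hold:
\begin{enumerate}
\item only finitely many free curves meet $T$, or meet a given free curve;
\item there are only finitely many tangent curves $C$ with $M\cdot C<0$, and they
are all free.
\end{enumerate}
\end{lemma}

\begin{proof}
The free curves in $T$ are components of $\sing\cG$. A free curve in a non-invariant
component $E$ can meet $T$ only in the finite set $E\cap\sing\cG$. A free curve $C$
can meet another one only in the finite set $C\cap(S-E_C)$. This proves (1).

Let $C$ be tangent but not free. At a general point $x\in C$, every branch of
$\Sigma_x$ is a component of $T$ containing $C$. Some $a_i$ is a unit, so for one of
these components $E$ the residue map $\cO_W(-M)\to\cO_E$ is non-zero at $x$.
Restricting it to $C$ gives $M\cdot C\ge0$.

Now let $C$ be a free curve in a non-invariant component $E$. By \eqref{e_free},
restriction of forms maps $\cO_E(C-M|_E)$ to $\Omega^1_E(\log(C+T|_E))$. The residue
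along $C$ is non-zero, because $r=1$ at a general point of $C$. Thus
$M\cdot C\ge(C^2)_E$. Disjoint curves of negative self-intersection on $E$ are
numerically independent, so there are finitely many of them. Since $T$ contains
finitely many free curves, (2) follows.
\end{proof}

\subsection{Blowing up free curves}

For free curves $C\ne C'$ we put
\[
\langle C,C'\rangle\coloneqq\#(C\cap C'),\qquad
\langle C,C\rangle\coloneqq E_C\cdot C,\qquad \mu_C\coloneqq\mu_{E_C}.
\]

\begin{lemma}\label{l_blowup}
Let $b\colon W^+\to W$ be the blow up of a free curve $C$.

Then $W^+$ is prepared, and the divisor \eqref{e_basic} pulls back to the
corresponding divisor on $W^+$. Each free curve $C'$ on $W$ is the isomorphic image
of a unique free curve $C'^+$ on $W^+$, and all free curves on $W^+$ arise in this
way. This bijection preserves $\langle\ ,\ \rangle$, and
\[
M^+\cdot C'^+=M\cdot C'-\langle C,C'\rangle.
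\]
\end{lemma}

\begin{proof}
By (S2), $W^+$ is prepared and the exceptional divisor $E^+$ is invariant. By
\eqref{e_nonres}, applied at a general point of $C$, the form $b^*\eta$ has non-zero
residue along $E^+$. So $b^*(u\eta)$ vanishes to order one along $E^+$ as a section
of $\cO(-M^+)$, that is,
\[
M^+=b^*M-E^+.
\]
Since $K_{W^+}=b^*K_W+E^+$ and $S^++\Delta_{W^+}=b^*(S+\Delta_W)$, the first
assertion follows.

At a point of $C$ name the coordinates $u,v,w$, with $E_C=\{v=0\}$. By (S2), the
only free branch above this point is $\{u'=0\}$, in the chart $u=u'v$. It meets
$E^+=\{v=0\}$ in a section $C^+$ over $C$. This is a component of $\sing\cG^+$ and
is the only free curve in $E^+$. It misses the strict transform of $E_C$, so
$E^+\cdot C^+=E_C\cdot C$.

The other free curves on $W^+$ are the strict transforms of the free curves
$C'\ne C$. Near $C'^+$, the strict and total transforms of $E_{C'}$ agree. If $C'$
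passes through the chosen point, then $C'=\{u=w=0\}$, and $C'^+=\{u'=w=0\}$ meets
$E^+$ transversally at a point of $C^+$. Hence $\langle\ ,\ \rangle$ is preserved,
and $E^+\cdot C'^+=\langle C,C'\rangle$ in all cases.
\end{proof}

\begin{proposition}\label{p_sequence}
Set up as above.

Then there are a number $c>0$, finite sets
$\emptyset=\Lambda_0\subset\Lambda_1\subset\cdots$ of free curves on $W$, and
compositions $b_k\colon W_k\to W$ of blow ups of free curves, with $W_0=W$, such
that
\begin{enumerate}
\item the curves in $\bigcup\Lambda_k$ lie in finitely many fibres of $h$; and
\item if $M_k$ is the analogue of $M$ on $W_k$, and $C\subset W_k$ is a tangent
curve with $M_k\cdot C<0$, then $b_k(C)\in\Lambda_{k+1}\setminus\Lambda_k$ and
$M_k\cdot C\ge-c\,b_k^*A\cdot C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a positive integer $n$ such that $M+nA$ is nef, and $c>0$ such that $cA+n\mu_EE$
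is nef for each component $E$ of $S$. We identify the free curves on successive blow
ups by Lemma \ref{l_blowup}, and keep the numbers $\mu_C$ as defined on $W$. Given
$\Lambda_k$, let $W_k$ be obtained from $W$ by blowing up each $C\in\Lambda_k$
exactly $n\mu_C$ times, in any order. Let $\Lambda_{k+1}$ consist of $\Lambda_k$ and
the finitely many free curves on which $M_k$ is negative.

For a free curve $C$, Lemma \ref{l_blowup} gives
\[
M_k\cdot C=M\cdot C-n\sum_{C'\in\Lambda_k}\mu_{C'}\langle C',C\rangle.
\]
Thus every curve of $\Lambda_{k+1}$ belongs to $\Lambda_1$ or meets a curve of
$\Lambda_k$. This proves (1).

For $C'\ne C$, the points of $C\cap C'$ lie in $C\cap E_{C'}$, and different curves
$C'$ give different points. Therefore
\[
\sum_{C'\ne C}\mu_{C'}\langle C',C\rangle\le(-A-\mu_CE_C)\cdot C.
\]
If $C\in\Lambda_k$, it follows that $M_k\cdot C\ge(M+nA)\cdot C\ge0$. Otherwise
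\[
M_k\cdot C\ge(M+nA+n\mu_CE_C)\cdot C\ge-cA\cdot C.
\]
By Lemma \ref{l_free} applied to $W_k$, the divisor $M_k$ is non-negative on all
other tangent curves. This proves (2).
\end{proof}

\begin{corollary}\label{c_nef}
Suppose that every curve on $W$ is tangent to $\cG$.

Then $M_k$ is nef for some $k$.
\end{corollary}

\begin{proof}
No non-invariant component of $S$ is mapped to a point, as it would contain
transverse curves. So each fibre of $h$ contains finitely many free curves, and
$\Lambda_{k+1}=\Lambda_k$ for some $k$. The exceptional locus of $b_k$ is invariant,
so every curve on $W_k$ is tangent. Now apply Proposition \ref{p_sequence}(2).
\end{proof}

In general the sets $\Lambda_k$ need not stabilise. However, the divisors $M_k$ are
negative on different tangent curves for different $k$, so we can average them.

\begin{proposition}\label{p_average}
Let $J$ be an ample $\bb R$-divisor on $W$, and let $E$ be zero or a component of
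$S$.

Then there are a projective resolution $p\colon V\to W$, dominating any given
projective birational model of $W$, and a decomposition
\[
p^*(K_\cG+\Gamma+J)=K_V+E_V+B+Q,
\]
where $E_V$ is the strict transform of $E$, such that
\begin{enumerate}
\item $E_V+B$ has simple normal crossing support, $B$ does not contain $E_V$ and has
coefficients less than one, and $p_*B\ge0$; and
\item for some ample $\bb R$-divisor $Q_0$ on $V$, we have $Q\cdot C\ge Q_0\cdot C$
for all non-transverse curves $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\ell$ such that $\frac13J-\frac c\ell A$ is nef. Let $V$ be a log resolution
of $(Y,\Delta_Y)$ which dominates $W_0,\dots,W_{\ell-1}$ and the given model. We
denote the pull-back of $M_k$ to $V$ by the same letter. By Lemma \ref{l_blowup},
\[
p^*(K_\cG+\Gamma)=K_V+B_k+M_k,
\]
where $K_V+B_k$ is the pull-back of $K_{W_k}+S_k+\Delta_{W_k}$. The pair
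$(W_k,S_k+\Delta_{W_k})$ is log canonical, so $B_k$ has coefficients at most one.
Let $\overline B$ and $\overline M$ be the averages over $0\le k<\ell$.

A non-transverse curve $C$ maps to a point or a tangent curve on each $W_k$. By
Proposition \ref{p_sequence}(2), $M_k\cdot C$ is negative for at most one $k$, and
is then at least $-c\,p^*A\cdot C$. So $(\overline M+\frac13p^*J)\cdot C\ge0$.

Put $\Xi=S+\Delta_W-E$. A divisor with coefficient one in $\overline B$ has
coefficient one in $B_0$. Unless it is $E_V$, its centre on $W$ therefore lies in
the support of $\Xi$. Choose $0<\delta<1$ such that $\frac13J+\delta\Xi$ is nef.
Then choose a sufficiently small $p$-exceptional divisor $G\ge0$ such that
$Q_0\coloneqq\frac13p^*J-G$ is ample. The divisors
\[
B=\overline B-E_V-\delta p^*\Xi+G,\qquad Q=\overline M+p^*(J+\delta\Xi)-G
\]
have the required properties.
\end{proof}

\section{Tangency of the fibres}\label{s_tangent}

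We keep the notation of Section \ref{s_normal}. The following theorem provides the
hypothesis of Corollary \ref{c_nef}.

\begin{theorem}\label{t_tangent}
Let $h\colon W\to Y$ be a prepared resolution. Suppose that there is an
$h$-exceptional $\bb Q$-divisor $L\ge0$, whose support contains $S-T$, such that
$L-(K_\cG+\Gamma)$ is nef.

Then every curve contracted by $h$ is tangent to $\cG$.
\end{theorem}

\subsection{Models}

For $t\ge0$ put
\[
D_t\coloneqq L+tA=K_\cG+\Gamma+J_t.
\]
If $t>0$, then $J_t$ is ample, so Proposition \ref{p_average} applies to $D_t$.

Let $W\dashrightarrow X'$ be a birational map over $Y$ to a normal projective
variety, whose inverse contracts no divisor. Push-forwards of divisors to $X'$ carry
a prime. We write $p\colon V\to W$ and $q\colon V\to X'$ for a common resolution
which is a log resolution of $(Y,\Delta_Y)$. A component $E$ of $S$ {\bf survives}
if $E'\ne0$.

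\begin{defn}
Let $t>0$. We call $X'$ a {\bf model at $t$} if $L'$ and $A'$ are $\bb Q$-Cartier
and
\begin{enumerate}
\item[(M1)] $D'_s$ is ample for all $s$ slightly larger than $t$;
\item[(M2)] the $q$-exceptional divisor $R_s\coloneqq p^*D_s-q^*D'_s$ is effective
for $0\le s\le t$; and
\item[(M3)] $q$ contracts no transverse curve.
\end{enumerate}
\end{defn}

These conditions do not depend on $V$. Until the end of Section \ref{ss_step}, we
fix a model $X'$ at $t$ and put $P\coloneqq q^*D'_t$. This divisor is nef.

If $E$ survives, then (C3) applies to $E'\subset X'$. Indeed, Proposition
\ref{p_average} gives $P=K_V+E_V+B-R_t+Q$, and $Q$ is ample over $X'$ by (M3). So
Lemma \ref{l_descent}, with $Z=X'$, gives a plt pair $(X',E'+\Theta)$.

\subsection{Transverse curves}

\begin{lemma}\label{l_chain}
Let $C,C_0\subset V$ be curves with $q(C)=q(C_0)$, and suppose that $C$ is
transverse.

Then $C_0$ is transverse.
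\end{lemma}

\begin{proof}
Suppose not. Let $\Omega\subset W$ be the union of $T\cup p(C_0)$ and of all the
free curves which are joined to this set by a finite chain of free curves. By Lemma
\ref{l_free}(1), $\Omega$ consists of $T$, countably many tangent curves and at most
one further point. So it does not contain $p(C)$.

For $x\in q(C)$, the set $p(q^{-1}(x))$ is projective and connected, and it meets
$p(C_0)$. By (M3), every curve in it is tangent, and so is free or lies in $T$. Any
two of its points are joined by a chain of curves, so it is contained in $\Omega$.
These sets cover $p(C)$, a contradiction.
\end{proof}

\begin{lemma}\label{l_surface}
Let $E$ be a non-invariant component of $S$ which survives.

Then the following hold:
\begin{enumerate}
\item if $h(E)$ is a point, then either $P|_{E_V}$ is big, or
$P|_{E_V}\equiv\lambda\xi$ for some $\lambda>0$ and some non-transverse curve $\xi$
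with $\xi^2=0$;
\item $P\cdot C>0$ for every transverse curve $C\subset E_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $E'$ is normal and $\bb Q$-factorial. Let $\cH$, $\cH_V$ and $\cH'$ be
the foliations induced on $E$, $E_V$ and $E'$. Since $\omega|_E$ has isolated zeros,
$(K_\cG+\Gamma)|_E=K_\cH+(\Gamma-E)|_E$. Write
\[
(p^*(K_\cG+\Gamma)-R_t)|_{E_V}=K_{\cH_V}+\Theta_V.
\]
Let $\Theta$ and $J_{E'}$ be the push-forwards of $\Theta_V$ and $p^*J_t|_{E_V}$ to
$E'$. Then
\[
P'\coloneqq D'_t|_{E'}\equiv K_{\cH'}+\Theta+J_{E'}.
\]
We claim that $\Theta\ge0$. Replace $J_t$, for a moment, by a general effective
divisor which is $\bb R$-linearly equivalent to it over $Y$. Then $\Theta+J_{E'}$ is
the different on $E'$ of the push-forward of $(\cG,\Gamma+J_t)$ to $X'$. It is
effective by (F1), and $J_{E'}$ has no component in common with $\Theta$. This
proves the claim.

Let $C\subset E_V$ be transverse. Then $C'=q(C)$ is a non-invariant curve on $E'$,
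and $J_{E'}\cdot C'\ge p^*J_t\cdot C>0$. Since $p(C)$ is a curve and $R_t\ge0$, the
coefficient of $C'$ in $\Theta$ is at most one. So, by (F1),
\begin{equation}\label{e_tang}
C'^2\le0\quad\Longrightarrow\quad
P'\cdot C'\ge(K_{\cH'}+C')\cdot C'+J_{E'}\cdot C'>0.
\end{equation}
If $h(E)$ is not a point, then $C'$ lies in a fibre of $E'\to h(E)$. Hence
$C'^2\le0$ and we are done.

Assume now that $h(E)$ is a point, so that $J_{E'}$ is big. It is enough to prove
(1). Indeed, (1) implies $P'\not\equiv0$. So $P'\cdot C'=0$ would give $C'^2\le0$ by
the Hodge index theorem, contradicting \eqref{e_tang}. We use the following form of
(F2).
\begin{enumerate}
\item[$(*)$] If $N_1,N_2$ are nef on $E'$, with $N_1\cdot N_2=0$ and
$K_{\cH'}\cdot N_2<0$, then there is a non-transverse curve $\xi\subset E_V$ with
$\xi^2=q^*N_1\cdot\xi=0$ which meets no other non-transverse curve of $E_V$.
\end{enumerate}
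To see this, apply (F2) on $E_V$. We obtain uncountably many curves of
$q^*N_1$-degree zero whose images in $E$ are free, hence pairwise disjoint. Discard
the finitely many whose images meet $T$, or which meet a curve contracted by
$E_V\to E$. The remaining ones meet no other non-transverse curve. Two of them are
numerically equivalent, and so have self-intersection zero. This proves $(*)$. By
(M3), $E_V\to E'$ is an isomorphism near $\xi$, so we may also regard $\xi$ as a
curve on $E'$.

If $P'^2>0$, then $P'$ is big. If $P'^2=0$ and $P'\not\equiv0$, then
$K_{\cH'}\cdot P'\le-J_{E'}\cdot P'<0$. In this case $(*)$ with $N_1=N_2=P'$ and the
Hodge index theorem give $P'\equiv\lambda\xi$.

It remains to exclude $P'\equiv0$. In this case $-K_{\cH'}$ is big. Let $H$ be ample
on $E'$, and apply $(*)$ with $N_1=0$ and $N_2=H$ to obtain $\xi$. Choose
$\lambda>0$ such that $N=H-\lambda\xi$ is nef but not ample. Note that
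$N\cdot\xi>0$. A curve of $N$-degree zero has positive intersection with $\xi$, so
its strict transform on $E_V$ is transverse. If $N^2=0$, this contradicts $(*)$ with
$N_1=N_2=N$. If $N^2>0$, the Nakai--Moishezon criterion gives a curve $C'$ with
$N\cdot C'=0$. Then $C'^2<0$, and \eqref{e_tang} contradicts $P'\equiv0$.
\end{proof}

\begin{proposition}\label{p_klt}
Set up as above.

Then $P$ is positive on every transverse curve. Moreover, there is a klt pair
$(X',\Theta)$ with $K_{X'}+\Theta\sim_{\bb R,Y}(m+1)D'_t$ for some $m>0$.
\end{proposition}

\begin{proof}
Suppose that $C$ is transverse and $P\cdot C=0$. By (M3), $q(C)$ is a curve, and by
(M1) we have $A'\cdot q(C)>0$. Since $-A'\ge0$, the curve $q(C)$ lies in $E'$ for
some surviving $E$. By Lemma \ref{l_chain}, it is the image of a transverse curve in
$E_V$. So $E$ is not invariant, and we contradict Lemma \ref{l_surface}(2).

By Proposition \ref{p_average} with $E=0$, we may write $P=K_V+B-R_t+Q$. Put
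$Q_1=Q-\frac12Q_0$. This divisor is positive on non-transverse curves, so
$(Q_1+mP)\cdot C>0$ for any given curve $C$ and $m\gg0$. We claim that $Q_1+mP$ is
nef for $m\gg0$.

Every curve lies in one of the finitely many exceptional surfaces $\Pi$ of $V\to Y$,
and we need only consider those which contain a transverse curve. If $\Pi$ is not
mapped to a point of $Y$, then its curves fall into finitely many numerical classes,
and the claim is clear on $\Pi$.

Otherwise, $P|_\Pi$ is big or is numerically a positive multiple of a non-transverse
curve $\xi$ with $\xi^2=0$. If $q(\Pi)$ is a surface, this is Lemma
\ref{l_surface}(1). If not, $q(\Pi)$ is the image of a transverse curve, so it is a
curve on which $D'_t$ is positive; we then take for $\xi$ a component of a general
fibre of $\Pi\to q(\Pi)$. Since $Q_1\cdot\xi>0$, in both cases $(Q_1+mP)|_\Pi$ is
big for large $m$. It is then negative on only finitely many curves, and so becomes
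nef after increasing $m$. This proves the claim.

Thus $Q+mP$ is ample, and we apply Lemma \ref{l_descent} to
\[
(m+1)P=K_V+B-R_t+(Q+mP).\qedhere
\]
\end{proof}

\subsection{Passing to the next model}\label{ss_step}

Let $X'\to Z$ be the morphism to the log canonical model of $(X',\Theta)$ over $Y$,
given by (C2). Then $D'_t$ is the pull-back of an ample divisor on $Z$. By
Proposition \ref{p_klt}, no transverse curve is contracted to a point of $Z$. By
(M1), $A'$ and $-L'$ are ample over $Z$. In particular, every curve contracted by
$X'\to Z$ lies in $E'$ for some surviving $E$.

For small $\delta>0$ the pair $(X',\Theta+\delta L')$ is klt. Let $X''$ be its log
canonical model over $Z$. We mark push-forwards to $X''$ by two primes, and assume
that $V$ has a morphism $q''$ to $X''$. Then $L''$ is ample over $Z$ and $D''_t$ is
pulled back from $Z$, so $L''$ and $A''$ are $\bb Q$-Cartier. The identity
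\[
D_s=\tfrac st\,D_t+\left(1-\tfrac st\right)L
\]
shows that $D''_s$ is ample for all $s$ slightly smaller than $t$. It also shows
that
\begin{equation}\label{e_increase}
p^*D_s-q''^*D''_s=R_s+\left(1-\tfrac st\right)G,\qquad
G\coloneqq q^*L'-q''^*L''.
\end{equation}
The divisor $-G$ is nef and exceptional over $Z$. By (C1), $G\ge0$. If $X'\to Z$
contracts a curve to a point $z$, then $G$ is negative on a curve above it, and so
the support of $G$ contains the whole fibre of $V\to Z$ over $z$. Finally, $X''$
satisfies (M3), because it maps to $Z$. Thus $X''$ is a model at every $s$ slightly
smaller than $t$.

\subsection{Termination}

Fix a rational number $\tau>0$ so small that every component of $S-T$ has positive
coefficient in $D_\tau$. We start with $X_0=W$. Given $X_i$, let $D_{i,s}$ be the
push-forward of $D_s$ and put
\[
t_i\coloneqq\inf\{s>\tau\mid D_{i,s}\text{ is ample}\}.
\]
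By induction, $X_i$ is a model at $t_i$. If $t_i=\tau$, we stop. Otherwise
$D_{i,t_i}$ is not ample, and Section \ref{ss_step} gives
$X_i\to Z_i\leftarrow X_{i+1}$, where the first morphism contracts some curve and
$t_{i+1}<t_i$.

\begin{lemma}\label{l_term}
This process stops.
\end{lemma}

\begin{proof}
Suppose not. Then some component $E$ of $S$ survives on every $X_i$, with image
$E_i$, and $E_i\to Z_i$ contracts a curve for infinitely many $i$. Using Proposition
\ref{p_average}, fix a decomposition
\[
p^*D_\tau=K_V+E_V+B+Q.
\]
For a prime divisor $v$ over the surface $E_V$, put $b(v)=-a(v,E_V,B|_{E_V})<1$. On
higher models of $V$ we pull back $K_V+E_V+B$ and $Q$, and keep the notation.

Let $R_i$ be the divisor $R_\tau$ of the model $X_i$. Let $r_i(v)\ge0$ be the
coefficient of $v$ in $R_i|_{E_V}$, computed on a sufficiently high model $V$. By
\eqref{e_increase}, we have $r_{i+1}(v)\ge r_i(v)$, with strict inequality if $v$ is
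a curve on $E_i$ which is contracted to a point of $Z_i$.

Suppose that $v$ is a divisor on $E_i$, and let $m$ be as in (C3). Let
$q\colon V\to X_i$ be the induced morphism. Over a neighbourhood of the generic
point of $v$, the divisor
\[
K_V+E_V+B-R_i-q^*(K_{X_i}+E_i)
\]
is $q$-numerically equivalent to $-Q$, and its push-forward is $q_*B\ge0$. Since $Q$
is $q$-nef by (M3), this divisor is effective by (C1). Restricting it to $E_V$ gives
\begin{equation}\label{e_bound}
0\le1-\frac1m\le b(v)-r_i(v).
\end{equation}
In particular, $m\le1/(1-b(v))$. If $dD_\tau$ is integral, then $dm\,r_i(v)$ is an
integer. So $r_i(v)$ lies in a finite set which depends only on $v$. Hence each $v$
is contracted for only finitely many $i$, and infinitely many different $v$ are
contracted.

Only finitely many exceptional divisors $v$ over the original surface $E_V$ have
$b(v)\ge0$ \cite[Proposition 2.36]{KM}. Let $\widehat E\to E_V$ be a smooth
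projective model on which they all appear. By \eqref{e_bound}, every prime divisor
on $E_i$ appears on $\widehat E$, so $\widehat E\to E_i$ is a morphism. All but
finitely many of the contracted $v$ have $b(v)=0$. Once such a $v$ has been
contracted, $r_j(v)>0$ for all later $j$, and \eqref{e_bound} shows that $v$ is
exceptional for $\widehat E\to E_j$. So the number of exceptional curves of
$\widehat E\to E_j$ is unbounded. But it is less than $\rho(\widehat E)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_tangent}]
By Lemma \ref{l_term}, there is a model $X'$ at $\tau$. Choose $s>\tau$ such that
$D'_s$ is ample and the components of $S-T$ still have positive coefficients in
$D_s$. The divisor $D'_s$ is exceptional over $Y$, so $-D'_s\ge0$ by (C1). Hence
only invariant components of $S$ survive.

Suppose that $V$ contains a transverse curve $C$. By (M3), $q(C)$ is a curve. The
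effective divisor $-D'_s$ is negative on it, so $q(C)\subset E'$ for some surviving
$E$. By Lemma \ref{l_chain}, $E_V$ contains a transverse curve. This is impossible,
since $E$ is invariant. So there are no transverse curves on $V$, and hence none on
$W$.
\end{proof}

\section{Constructing the flip}

We now combine Theorem \ref{t_tangent} with Corollary \ref{c_nef}.

\begin{theorem}\label{t_fano}
Let $X$ be a $\bb Q$-factorial projective threefold and let $(\cF,\Delta)$ be an
F-dlt pair of co-rank one on $X$, with $\Delta\ge0$. Let $\phi\colon X\to Y$ be a
birational morphism to a normal projective variety which contracts no divisor, and
assume that $-(K_\cF+\Delta)$ is $\phi$-ample.

Then the foliation induced on $Y$ is non-dicritical, and there is a $\bb Q$-divisor
$\Theta\ge0$ such that $(X,\Theta)$ is klt and $-(K_X+\Theta)$ is $\phi$-ample.
\end{theorem}

\begin{proof}
Since $X$ is $\bb Q$-factorial, we may multiply $\Delta$ by a rational number
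slightly smaller than one and assume that $\lfloor\Delta\rfloor=0$. Let
$\pi\colon\overline X\to X$ be as in Definition \ref{d_fdlt}. Take a prepared
resolution $W$ for $\Delta_Y=\phi_*\Delta$ which dominates $\overline X$, and let
$g\colon W\to X$ be the induced morphism. Its exceptional divisors are the
components of $S$. By Lemma \ref{l_discrep}, the divisor
\[
L\coloneqq K_\cG+\Gamma-g^*(K_\cF+\Delta)
=\sum_{E\subset S}\bigl(a(E,\cF,\Delta)+\epsilon(E)\bigr)E
\]
satisfies the hypotheses of Theorem \ref{t_tangent}. So every curve on $W$ is
tangent, and every component of $S$ which is mapped to a point of $Y$ is invariant.
Any given divisor over $Y$ can be made to appear on $W$, so this proves
non-dicriticality.

By Corollary \ref{c_nef}, after replacing $W$ by some $W_k$, we may assume that $M$
is nef. By \eqref{e_basic},
\[
g^*(K_\cF+\Delta)=K_W+B+M,\qquad B\coloneqq S+\Delta_W-L,
\]
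and $B$ has coefficients at most one. Write $g^*K_X=K_W+B_0$. Then $B_0-B$ is
$g$-numerically equivalent to $M$, and $g_*(B-B_0)=\Delta$. So $B_0\le B$ by (C1).
For each $\pi$-exceptional divisor $E$ this gives
\[
a(E,X)\ge-1+a(E,\cF,\Delta)+\epsilon(E)>-1.
\]
Since $\pi$ is a log resolution, $X$ is klt. Hence all coefficients of $B_0$ are
less than one.

Choose rational numbers $0<\delta\ll\lambda\ll1$ and put
$D=(1-\lambda)(K_\cF+\Delta)+\lambda K_X$. Then $-D$ is $\phi$-ample, and
\[
g^*D=K_W+\bigl((1-\lambda)B+\lambda B_0-\delta A\bigr)
+\bigl((1-\lambda)M+\delta A\bigr).
\]
The first bracket has simple normal crossing support, coefficients less than one,
and push-forward $(1-\lambda)\Delta\ge0$. The second is ample over $Y$. Lemma
\ref{l_descent} gives a klt pair $(X,\Theta)$ with $K_X+\Theta\sim_{\bb R,Y}D$. All
the data are rational, so $\Theta$ can be taken to be a $\bb Q$-divisor.
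\end{proof}

\begin{theorem}\label{t_flip}
Let $X$ and $(\cF,\Delta)$ be as in Theorem \ref{t_fano}, and suppose that
$\phi\colon X\to Y$ is a $(K_\cF+\Delta)$-flipping contraction.

Then $\phi$ has a flip $X^+\to Y$. Moreover, $X^+$ is $\bb Q$-factorial and klt, and
the foliation induced on $X^+$ is non-dicritical.
\end{theorem}

\begin{proof}
By Theorem \ref{t_fano}, $\phi$ is a flipping contraction for a klt pair
$(X,\Theta)$. Its $(K_X+\Theta)$-flip $X^+\to Y$ exists by (C2). The variety $X^+$
is klt and $\bb Q$-factorial, and $\rho(X^+/Y)=1$ \cite[Proposition 3.37]{KM}. By
the contraction theorem \cite[Theorem 3.7]{KM}, $K_\cF+\Delta$ is $\bb Q$-linearly
equivalent over $Y$ to a positive multiple of $K_X+\Theta$. So its transform on
$X^+$ is ample over $Y$, and $X^+\to Y$ is the $(K_\cF+\Delta)$-flip. A divisor
whose centre on $X^+$ is a point also has a point as its centre on $Y$, so it is
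invariant.
\end{proof}

\end{document}
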